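\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\mn}{\mathsf n}
\newcommand{\mv}{\mathsf v}
\newcommand{\ma}{\mathsf a}
\newcommand{\dy}{\frac{dy}{y}}

\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}
\newtheorem*{lemma*}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{rems*}{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{A difference equation for limiting periods of Maass forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
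We give a short elementary proof of Reznikov's theorem on the meromorphic continuation of periods of Maass forms along geodesics which spiral into a closed geodesic.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of a theorem of Reznikov \cite{R}. The Mellin transform of a cusp form along a geodesic joining two cusps is entire, because the form decays at both ends. Reznikov replaced one of the cusps by a closed geodesic, and showed that the Mellin transform is still meromorphic on $\C$. His proof, the only one known to us, uses representation theory. It rests on the Sobolev regularity of the automorphic functional, and on the analysis of a singular vector in two spaces of co-invariants.

We deduce the theorem from a single identity, \eqref{step} below, which plays the role that $s\Gamma(s)=\Gamma(s+1)$ plays for Euler's integral. The continuation of the period needs only calculus, and does not use the Laplace equation.

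\subsection{Limiting cycles}
Let $G=\PSL_2(\R)$, viewed as the group of matrices of positive determinant modulo scalars, act on the upper half plane $\mathcal H$. Let $\Gamma\subset G$ be any lattice with a cusp of width one at $\infty$. (For a lattice in $\PGL_2(\R)$, such as $\PGL_2(\Z)$, pass to its intersection with $G$.)

Fix a hyperbolic element $\gamma\in\Gamma$. Its axis projects to a closed geodesic $\ell\subset\Gamma\backslash\mathcal H$, and we write its translation length as $\log q$, with $q>1$. The fixed points $\al,\bar\al$ of $\gamma$ are finite, since a cusp is never a hyperbolic fixed point. For the modular group, $\al$ can be any real quadratic irrational. The limiting cycle is the image of the vertical line $\al+i\R_{>0}$. We put
\[
s_j=\frac{2\pi ij}{\log q}\quad(j\in\Z),\qquad c=\frac1{\al-\bar\al},\qquad e(x)=e^{2\pi ix}.
\]

\subsection{Limiting periods and Dirichlet series}
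Let $\phi$ be a Maass cusp form for $\Gamma$ with eigenvalue $\mu=(1-\lm^2)/4$, where $\lm\in i\R\cup(0,1)$. Its period along the limiting cycle is
\[
I_s(\phi)=\int_0^\infty\phi(\al+iy)\,y^s\dy .
\]

\begin{theoremA*}
The integral $I_s(\phi)$ converges absolutely for $\Re s>0$ and extends to a meromorphic function on $\C$. Its poles are simple and lie among the points $s_j-k$, with $j\in\Z$ and $k=0,1,2,\dots$.
\end{theoremA*}

Recall (see \cite[Chapter 3]{I}) that $\phi$ is bounded, that $\phi$ and $\partial_x\phi$ decay exponentially as $y\to\infty$, and that
\begin{equation}\label{fourier}
\phi(x+iy)=\sum_{n\ne0}\frac{a_n}{|n|^{1/2}}\,W(|n|y)\,e(nx),\qquad
W(y)=C_\lm\sqrt y\,K_{\lm/2}(2\pi y).
\end{equation}
We take $C_\lm=2\pi^{(1-\lm)/2}/\Gamma(\frac{1-\lm}2)$. (The coefficients in \cite{R}, defined for $\lm\in i\R$, differ from these by the factor $|n|^\lm$. This only translates $s$ vertically in the series below.)

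\begin{theoremB*}
The series
\[
D_{s,\al}=\sum_{n\ne0}\frac{a_ne(n\al)}{|n|^s},\qquad
D^\pm_{s,\al}=\sum_{n\ne0}\sign(n)\frac{a_ne(n\al)}{|n|^s},\qquad
D^>_{s,\al}=\sum_{n>0}\frac{a_ne(n\al)}{n^s}
\]
converge absolutely for $\Re s>1$ and extend to meromorphic functions on $\C$. Their poles are simple and lie among the points $\frac12+s_j-k$.
\end{theoremB*}

\begin{rems*}
1. Both theorems are proved completely in \S\S\ref{s-diff}--\ref{s-dir}. The rest of the note proves the complements indicated in \cite{R}. In \S\ref{s-res} we express every residue through twisted periods along $\ell$. In \S\ref{s-poly} we bound the three series polynomially in $s$ and $\lm$. In \S\ref{s-other} we treat non-cuspidal forms, and geodesics joining two closed geodesics. One side remark of \cite{R}, that $D_{s,\al}-D_{s,\bar\al}$ is entire, does not hold in general (see the end of \S\ref{s-res}).

2. The theorems, and the step of conjugating $\gamma$ to a dilation, are due to Reznikov. Averages along limiting cycles had been studied by Manin and Marcolli \cite{MM}. A half-lattice of poles attached to a real quadratic irrational already occurs in Hecke's work \cite{H} on the fractional parts of $n\al$.

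3. Our tools are classical. The operator $\delta$ below is a multiple of Jackson's $q$-derivative. Gaining convergence by a factor such as $1-q^{-s}$ is familiar from $(1-2^{1-s})\zeta(s)$, and related functional equations are standard for Dirichlet series of $q$-recursive sequences (see, e.g., \cite{HKL}). The passage from Theorem A to Theorem B is the usual computation of Hecke and Maass. In \S\ref{s-poly} we prescribe the Whittaker function of a test vector, as Venkatesh \cite{V} and Blomer and Harcos \cite{BH} do. What we add is the observation that $\phi(\al+iy)$ is the diagonal of a function of two variables on which $\delta$ can be iterated.
\end{rems*}

\section{Proof}

\subsection{A difference equation}\label{s-diff}
Call a smooth function $F$ on $\R\times\R_{>0}$ \emph{admissible} if $F(x,qy)=F(x,y)$, and if $F(y,y)$ decays faster than any power of $y$ as $y\to\infty$. Put
\[
M_F(s)=\int_0^\infty F(y,y)\,y^s\dy .
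\]

\begin{lemma*}
For admissible $F$, the integral $M_F(s)$ converges absolutely for $\Re s>0$. It extends meromorphically to $\C$, with at most simple poles at the points $s_j-k$ and no other poles.
\end{lemma*}

\begin{proof}
For $0<y\le1$, periodicity bounds $|F(y,y)|$ by the maximum of $|F|$ on $[0,1]\times[1,q]$. So $M_F$ converges absolutely and is holomorphic for $\Re s>0$. The function
\begin{equation}\label{delta}
\delta F(x,y)=\frac{F(x,y)-F(qx,y)}{x}=-\int_1^q(\partial_xF)(tx,y)\,dt
\end{equation}
is smooth and invariant under $y\mapsto qy$, and
\begin{equation}\label{diag}
F(y,y)-F(qy,qy)=y\cdot\delta F(y,y).
\end{equation}
Hence $\delta F$ is admissible. For $\Re s>0$, the Mellin transform of \eqref{diag} reads
\begin{equation}\label{step}
(1-q^{-s})\,M_F(s)=M_{\delta F}(s+1).
\end{equation}
Applying this $N$ times gives
\begin{equation}\label{iter}
P_N(s)\,M_F(s)=M_{\delta^NF}(s+N),\qquad P_N(s)=\prod_{k=0}^{N-1}(1-q^{-s-k}).
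\end{equation}
Here $M_{\delta^NF}(s+N)$ is holomorphic for $\Re s>-N$. The zeros of $P_N$ are the points $s_j-k$ with $0\le k<N$, and they are simple.
\end{proof}

\subsection{Periods}\label{s-per}
The matrices
\[
\mn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
\mv(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad
\ma(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix}
\]
satisfy $\ma(y)\mv(cy)=\mv(c)\ma(y)$. The element $g_\ell=\mn(\al)\mv(-c)$ sends $0,\infty$ to $\al,\bar\al$, so $g_\ell\,\ma(q)\,g_\ell^{-1}=\gamma^{\pm1}\in\Gamma$. For a smooth function $\Psi$ on $\Gamma\backslash G$, set
\[
F_\Psi(x,y)=\Psi\big(g_\ell\,\ma(y)\,\mv(cx)\big).
\]
The two matrix identities give
\begin{equation}\label{F}
F_\Psi(y,y)=\Psi\big(\mn(\al)\ma(y)\big),\qquad F_\Psi(x,qy)=F_\Psi(x,y).
\end{equation}
Now let $\Phi(g)=\phi(g\cdot i)$. Then $F_\Phi(y,y)=\phi(\al+iy)$. So $F_\Phi$ is admissible and $M_{F_\Phi}(s)=I_s(\phi)$, and the Lemma gives Theorem A. \qed

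\subsection{Dirichlet series}\label{s-dir}
Since $K_{\lm/2}(t)\sim\sqrt{\pi/(2t)}\,e^{-t}$ as $t\to\infty$, the function $W$ has no zero on some interval $[b,2b]$. Parseval's identity for \eqref{fourier} at $y=b/T$ and the boundedness of $\phi$ give $\sum_{T\le|n|\le2T}|a_n|^2\ll T$. By Cauchy--Schwarz, the three series converge absolutely for $\Re s>1$.

Put $\Phi'(g)=\frac{d}{du}\Phi(g\,\mn(u))|_{u=0}$. By \eqref{F}, $F_{\Phi'}(y,y)=y\,(\partial_x\phi)(\al+iy)$, and $F_{\Phi'}$ is admissible. For $\Re s>\frac12$, termwise integration of \eqref{fourier} and of its $x$-derivative gives
\begin{equation}\label{hecke}
M_{F_\Phi}(s)=\widetilde W(s)\,D_{s+\frac12,\al},\qquad
M_{F_{\Phi'}}(s)=2\pi i\,\widetilde W(s+1)\,D^\pm_{s+\frac12,\al},
\end{equation}
where, by \cite[10.43.19]{DLMF},
\[
\widetilde W(s)=\int_0^\infty W(y)\,y^s\dy
=\frac{C_\lm}{4\pi^{s+1/2}}\,
\Gamma\Big(\frac{2s+1+\lm}4\Big)\Gamma\Big(\frac{2s+1-\lm}4\Big).
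\]
As $1/\widetilde W$ is entire and $D^>=\frac12(D+D^\pm)$, the Lemma gives Theorem B. \qed

\subsection{Residues}\label{s-res}
The path $g_\ell(iy)$, $1\le y\le q$, runs once around $\ell$. Define the twisted period
\[
\rho_j=\frac1{\log q}\int_1^q\phi\big(g_\ell(iy)\big)\,y^{s_j}\dy .
\]
Define $\rho_j'$ in the same way, with $\phi$ replaced by its derivative along the unit normal pointing to the right of the path.

\begin{claim}
The residues $R_{j,k}$ of $I_s(\phi)$ at $s=s_j-k$ are given by
\[
R_{j,0}=\rho_j,\qquad R_{j,1}=c\rho_j',\qquad
R_{j,k+2}=-c^2\,\frac{(k-s_j)(k+1-s_j)+\mu}{(k+1)(k+2)}\,R_{j,k}.
\]
The residue of $D_{s,\al}$ at $\frac12+s_j-k$ is $R_{j,k}/\widetilde W(s_j-k)$.
\end{claim}

\begin{proof}
For admissible $F$, let $F_k(y)$ be the coefficient of $x^k$ in its Taylor series at $x=0$. We first show that
\begin{equation}\label{res}
\Res_{s=s_j-k}M_F(s)=\frac1{\log q}\int_1^qF_k(y)\,y^{s_j}\dy .
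\end{equation}
For $k=0$, \eqref{step} shows that $\log q$ times the residue equals $M_{\delta F}(s_j+1)$. By \eqref{diag} and $q^{s_j}=1$, this is the limit, as the integer $m$ tends to $\infty$, of
\[
\int_{q^{-m}}^\infty\big(F(y,y)-F(qy,qy)\big)\,y^{s_j}\dy
=\int_1^qF(q^{-m}y,y)\,y^{s_j}\dy .
\]
This proves \eqref{res} for $k=0$. The general case follows by induction from \eqref{step}, because $(\delta F)_{k-1}=(1-q^k)F_k$.

Take $F=F_\Phi$, so that $F(x,y)=\phi\big(g_\ell(iy/(1+icx))\big)$. The values of $R_{j,0}$ and $R_{j,1}$ are read off from \eqref{res}. The isometry $z\mapsto-1/z$ sends $iy/(1+icx)$ to $(i-cx)/y$. So in the coordinates $(x,y)$ the eigenvalue equation is
\[
c^{-2}\partial_x^2F+E(E+1)F+\mu F=0,\qquad E=x\partial_x+y\partial_y .
\]
Take the coefficient of $x^k$ and integrate against $y^{s_j}dy/y$ over $[1,q]$. This replaces $E$ by $k-s_j$ and gives the recursion. The last assertion follows from \eqref{hecke}.
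\end{proof}

Formula \eqref{res} also shows that $D_{s,\al}-D_{s,\bar\al}$ is entire only if it is zero. Indeed, suppose it is entire. Since $\widetilde W$ has no poles with $\Re s\in\Z$, the periods attached to $\al$ and $\bar\al$ have the same residues. The two functions $F_\Phi$ then have the same Taylor series in $x$. Being real analytic, they coincide, and so $D_{s,\al}=D_{s,\bar\al}$. This equality fails for an even Hecke--Maass form on the modular group and $\al=\frac13+\sqrt2$, because $a_1=a_{-1}\ne0$ and $\cos2\pi\al\ne\cos2\pi\bar\al$.

\subsection{Polynomial bounds}\label{s-poly}

\begin{claim}
Let $\|\phi\|_{L^2}=1$ and $N\ge1$. For $|\Re s|\le N-1$ we have
\[
P_N(s)\,D^>_{s+\frac12,\al}\ll_{N,\Gamma,\gamma}(1+|s|+|\lm|)^{3N+6},
\]
and the same bound holds for $D$ and $D^\pm$.
\end{claim}

\begin{proof}
Fix $s$, and put $T=1+|s|+|\lm|$. Fix a nonzero $\psi\ge0$ in $C_c^\infty((1,2))$, and put $\kappa=\int\psi|W|^2\,dy/y$. We use the standard estimates
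\begin{equation}\label{std}
\sup|Z_1\cdots Z_m\Phi|\ll_mT^{m+3},\qquad
\sup_{[1,2]}|W^{(m)}|\ll_mT^m,\qquad \kappa\gg T^{-1},
\end{equation}
where the $Z_i$ belong to a fixed basis of the Lie algebra of $G$. The cuspidal spectrum is discrete, so for uniformity in $\lm$ only $\lm=2ir$ with $|r|$ large matters. The first estimate holds because the supremum of a smooth cuspidal function is $O_\Gamma(1)$ times its third $L^2$-Sobolev norm, while the $m$-th Sobolev norm of $\Phi$ is $O_m(T^m)$ \cite[Proposition 4.1 and \S3.2]{BR}. For the other two, use the power series
\[
K_{ir}(2\pi y)=\Re\Big(\Gamma(ir)(\pi y)^{-ir}\sum_{k\ge0}\frac{(\pi y)^{2k}}{k!\,(1-ir)\cdots(k-ir)}\Big).
\]
On $[1,2]$ the sum is $1+O(1/|r|)$ and has bounded derivatives, and $|C_\lm\Gamma(ir)|\asymp|r|^{-1/2}$ by Stirling's formula. This bounds $W^{(m)}$. It also bounds $\kappa$ from below, since $\int\psi(y)\cos^2(r\log y+\theta)\,dy$ tends to $\frac12\int\psi$ uniformly in $\theta$.

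Now define
\[
h(u)=\int_1^2\psi(y)\overline{W(y)}\,y^{-s}e(-uy)\,dy,\qquad
\Psi(g)=\int_\R\Phi(g\,\mn(u))\,h(u)\,du .
\]
The function $h$ is Schwartz, and integration by parts gives $h(u)\ll T^{2N+2}(1+u^2)^{-N-1}$. Differentiating $\Psi$ along $Z$ amounts to differentiating $\Phi$ under the integral along $\mn(-u)Z\mn(u)$, whose entries are $O(1+u^2)$. Hence $\Psi$ is smooth, and by \eqref{delta} and \eqref{std} the function $F=F_\Psi$ satisfies
\[
\sup|\delta^NF|\ll\sup|\partial_x^NF|\ll T^{3N+5}.
\]
By \eqref{F}, \eqref{fourier} and Fourier inversion,
\[
F(y,y)=\int_\R\phi(\al+uy+iy)\,h(u)\,du
=\sum_{n>0}\frac{a_ne(n\al)}{n^{1/2}}\,\psi(ny)\,|W(ny)|^2(ny)^{-s}.
\]
This vanishes for $y\ge2$, and by \eqref{diag} so does $\delta^NF(y,y)$. In particular, $F$ is admissible. Moreover,
\[
M_F(w)=D^>_{w+\frac12,\al}\int_1^2\psi(y)|W(y)|^2\,y^{w-s}\dy
\]
for $\Re w>\frac12$, and hence for all $w$ by continuation. At $w=s$, \eqref{iter} becomes
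\[
\kappa\,P_N(s)\,D^>_{s+\frac12,\al}=\int_0^2\delta^NF(y,y)\,y^{s+N}\dy\ll T^{3N+5}.
\]
This is the bound for $D^>$. Replacing $h(u)$ by $h(-u)$ bounds the sum over $n<0$ in the same way.
\end{proof}

\subsection{Other cycles and forms}\label{s-other}
Let $\Psi$ be any smooth function on $\Gamma\backslash G$, and let $\chi\in C_c^\infty(\R)$ equal $1$ on $[0,1]$. Then $\chi(x)F_\Psi(x,y)$ is admissible. Its transform $M$ differs by an entire function from the half-period
\[
\int_0^1\Psi\big(\mn(\al)\ma(y)\big)\,y^s\dy ,
\]
which is therefore meromorphic on $\C$. For a non-cuspidal Maass form, the other half $\int_1^\infty$ continues to an entire function plus a rational function coming from the constant term. The period, defined as the sum of the two continued halves, is thus meromorphic.

The argument for the half-period does not need $\infty$ to be a cusp (take $c=0$ if $\bar\al=\infty$). After a conjugation, it applies to every geodesic ray ending at a hyperbolic fixed point of any lattice, co-compact or not. In particular, it applies to both halves of a geodesic joining two closed geodesics.

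\end{document}
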